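# A SHORT PROOF OF CHATTERJEE'S NORMAL APPROXIMATION THEOREM

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Chatterjee's Wasserstein bound for functions of independent random variables, and of his CLT for functions with a symmetric interaction rule. The analytic core of the first result is Stein's sharp second-derivative estimate, usually proved by computing with Gaussian tail integrals. We obtain it from the sign of a single differential identity. The second result is reduced to counting the entries of a discrete gradient that change when one variable is resampled. Both theorems hold under their original hypotheses, with smaller or explicit constants.

**1. Introduction.** Chatterjee [2] showed that a function of independent random variables is nearly Gaussian if its discrete derivatives are small and an explicit random variable $T$ is concentrated. He deduced a CLT for functions whose coordinates interact along a sparse, data-dependent graph. The method has since been (i) placed in the framework of Stein couplings [6]; (ii) presented again in the survey [3]; (iii) adapted to the Kolmogorov distance [13]; (iv) extended to random vectors [12]. Here we return to the two original theorems. Their proofs in [2] pass through eight lemmas and quote the hardest analytic estimate from Stein's monograph [18]. Ours use three lemmas, and assume only calculus, Gaussian integration by parts and the standard $L^p$ inequalities.

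Section 2 states the two theorems, numbered 2.2 and 2.5 as in [2], and separates the new steps from the borrowed ones. Section 3 tests the constant on an example, and Section 4 contains the proofs.

**2. Results.** Throughout, $Z$ is a standard Gaussian random variable, $[n]=\{1,\dots,n\}$ and $\|U\|_p=(\mathbb E|U|^p)^{1/p}$.

DEFINITION 2.1. If $W$ has variance $\sigma^2\in(0,\infty)$, its distance to normality is

$$\delta_W:=\sup\Big\{\Big|\mathbb E h\Big(\frac{W-\mathbb EW}{\sigma}\Big)-\mathbb Eh(Z)\Big|:\|h\|_{\mathrm{Lip}}\le1\Big\}.$$

2.1. *Stein's equation.* To compare a standardized $W$ with $Z$, one solves

$$x\varphi(x)-\varphi'(x)=h(x)-\mathbb Eh(Z)\tag{1}$$

and estimates the mean of the left side at $x=W$. This requires bounds on $\varphi'$ and $\varphi''$ when $|h'|\le1$.

The Ornstein–Uhlenbeck formula of Barbour [1] and Götze [11], which we write in trigonometric form as in Raič [15], bounds $\varphi$ and $\varphi'$ at once. For $\varphi''$, the same estimate gives a divergent integral. The classical proof of the sharp bound $|\varphi''|\le2$ ([18], pages 25–27; [5], Lemma 2.4; see also [7]) instead computes the kernel of the map $h'\mapsto\varphi''$. It then determines the signs of the pieces by Mills' ratio inequalities and integrates them. The simpler iterative technique of [8] loses a factor of two.

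We recover the sharp bound without computing a kernel. If the slope of $x\varphi(x)$ ever exceeded $1$, equation (1) would force that slope to keep growing away from the origin, which is incompatible with $|\varphi|\le1$. The resulting inequality is implicit in Stein's formulas, but we have not seen this proof of it.

2.2. *The abstract bound.* Let $X=(X_1,\dots,X_n)$ have independent coordinates in a measurable space $\mathcal X$, and let $X'$ be an independent copy. For $A\subseteq[n]$, obtain $X^A$ from $X$ by substituting $X_i'$ for $X_i$ at every $i\in A$. We drop the braces around singletons. For measurable $f:\mathcal X^n\to\mathbb R$ and $j\notin A$, put $\Delta_jf(X^A)=f(X^A)-f(X^{A\cup j})$, and define

$$T=\frac12\sum_{A\subsetneq[n]}\frac{1}{\binom n{|A|}(n-|A|)}\sum_{j\notin A}\Delta_jf(X)\,\Delta_jf(X^A).\tag{2}$$

THEOREM 2.2. *If $W=f(X)$ has mean zero and variance $\sigma^2\in(0,\infty)$, then $\mathbb ET=\sigma^2$ and*

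$$\delta_W\le\sqrt{\frac2\pi}\,\frac{[\operatorname{Var}(\mathbb E(T|W))]^{1/2}}{\sigma^2}+\frac1{4\sigma^3}\sum_{j=1}^n\mathbb E|\Delta_jf(X)|^3.$$

In [2], the constants are $1$ and $1/2$ in place of $\sqrt{2/\pi}$ and $1/4$. The theorem follows from two lemmas, the first of which is the estimate discussed above.

LEMMA 2.3. *Let $h\in C^2(\mathbb R)$, with $|h'|\le1$ and $h''$ bounded. Then (1) has a solution $\varphi\in C^2(\mathbb R)$ with $|\varphi'|\le\sqrt{2/\pi}$ and $|\varphi''|\le2$.*

LEMMA 2.4. *Let $W$ be as in Theorem 2.2, and let $\varphi\in C^2(\mathbb R)$ have bounded first and second derivatives. Then, with the convention $0\cdot\infty=0$,*

$$|\mathbb E(W\varphi(W)-T\varphi'(W))|\le\frac{\|\varphi''\|_\infty}8\sum_{j=1}^n\mathbb E|\Delta_jf(X)|^3.$$

Lemma 2.4 rests on two ideas from [2]: telescoping from $X$ to $X'$, and exchanging $X_j$ with $X_j'$. We read the weights in (2) as coming from a random order, as in Shapley [16]; compare the "interpolation to independence" of [6]. Applying the exchange to the whole error, instead of first deriving a covariance identity, leaves exactly the remainder of the trapezoidal rule. This gains the factor of two. Fang and Koike [10] used a similar symmetrization for exchangeable pairs.

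2.3. *The CLT for local dependence.* A *graphical rule* on $\mathcal X^n$ assigns, measurably, an undirected graph $G(x)$ on $[n]$ to each $x\in\mathcal X^n$. It is *symmetric* if permuting the coordinates relabels the graph accordingly. It is an *interaction rule* for $f$ if, for all $x,x'$ and $i\ne j$,

$$f(x)-f(x^j)=f(x^i)-f(x^{ij})$$

whenever $\{i,j\}$ is an edge of none of $G(x)$, $G(x^i)$, $G(x^j)$, $G(x^{ij})$. Here superscripts mark the coordinates taken from $x'$.

A rule $G'$ on $\mathcal X^m$ is an *extension* of $G$ if the following holds: whenever $\iota:[n]\to[m]$ is injective and $x_k=y_{\iota(k)}$ for all $k$, the map $\iota$ sends edges of $G(x)$ to edges of $G'(y)$. The definition in [2] also asks that nonedges go to nonedges. As in [4], we omit this requirement.

THEOREM 2.5. *Let $X_1,X_2,\dots$ be i.i.d., and let $W=f(X_1,\dots,X_n)$ have variance $\sigma^2\in(0,\infty)$. Suppose that $f$ has a symmetric interaction rule $G$, with a symmetric extension $G'$ on $\mathcal X^{n+4}$. Set $M=\max_j|\Delta_jf(X)|$, and let $\delta$ be one plus the degree of vertex $1$ in $G'(X_1,\dots,X_{n+4})$. Then*

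$$\delta_W\le\frac{7n^{1/2}}{\sigma^2}\,\mathbb E(M^8)^{1/4}\,\mathbb E(\delta^4)^{1/4}+\frac1{4\sigma^3}\sum_{j=1}^n\mathbb E|\Delta_jf(X)|^3.$$

In [2], the first constant is unspecified and the second is $1/2$. We keep from that paper the use of the Efron–Stein inequality and of the four spare coordinates, and make two changes.

First, the weights in (2) have total mass $1+\frac12+\dots+\frac1n$. To avoid losing a logarithm, [2] must track the size of $A$ through every estimate. We write $T$ as a convex combination of inner products that all obey the same bound. Second, we compare fourth moments of degrees term by term, which removes the factorial moments and the case analysis over coinciding indices.

**3. An example.** Let $W=n^{-1/2}\sum_jX_j$, where the $X_j$ are independent uniform signs. Then $T=(2n)^{-1}\sum_j(X_j-X_j')^2$, so $\mathbb E(T|X)=1$. Since $\mathbb E|\Delta_jf(X)|^3=4n^{-3/2}$, Theorem 2.2 gives $\delta_W\le n^{-1/2}$.

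On the other hand, $W$ lies on a lattice of spacing $2n^{-1/2}$. Taking $h$ to be the distance to this lattice gives $\delta_W\ge\mathbb Eh(Z)\sim\frac12n^{-1/2}$. The constant $1/4$ is therefore within a factor of two of the best possible.

**4. Proofs of the main results.**

4.1. *Proof of Theorem 2.2.* We take the two lemmas in order.

PROOF OF LEMMA 2.3. Write $\xi_\theta=x\cos\theta+Z\sin\theta$, and set

$$\varphi(x)=\int_0^{\pi/2}\sin\theta\;\mathbb Eh'(\xi_\theta)\,d\theta.$$

Differentiation under the integral and Gaussian integration by parts give

$$\varphi'(x)=\int_0^{\pi/2}\cos\theta\;\mathbb E(Zh'(\xi_\theta))\,d\theta.$$

Hence $|\varphi|\le1$ and $|\varphi'|\le\mathbb E|Z|=\sqrt{2/\pi}$. Moreover,

$$x\varphi(x)-\varphi'(x)=-\int_0^{\pi/2}\frac d{d\theta}\mathbb Eh(\xi_\theta)\,d\theta=h(x)-\mathbb Eh(Z).$$

So (1) holds, and it shows that $\varphi\in C^2$.

Let $u=(x\varphi)'=\varphi+x\varphi'$. By (1), $\varphi''=u-h'$, so it suffices to prove $|u|\le1$. Since $u'=2\varphi'+x\varphi''$, we have

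$$xu'=2(u-\varphi)+x^2(u-h').\tag{3}$$

As $\varphi\le1$ and $h'\le1$, the right side is positive wherever $u>1$.

Suppose that $u(x_0)>1$, and put $v(t)=u(tx_0)$. By (3), $v'(t)>0$ at every $t>0$ with $v(t)>1$. The maximum of $v$ on $[1,t]$ must therefore be attained at $t$, so $v(t)\ge v(1)$ for all $t\ge1$. But then

$$\liminf_{t\to\infty}\varphi(tx_0)=\liminf_{t\to\infty}\frac1t\int_0^tv(s)\,ds\ge v(1)>1,$$

a contradiction. Thus $u\le1$, and replacing $h$ by $-h$ gives $u\ge-1$. $\square$

For all $A\subseteq[n]$ and $j\in[n]$, including $j\in A$, define

$$D_j^A=f(X^{A\setminus j})-f(X^{A\cup j}),\qquad D_j=D_j^\varnothing=\Delta_jf(X).$$

Arrange $0,1,\dots,n$ in a uniformly random order, independent of $(X,X')$, and let $P_j$ be the set of elements of $[n]$ that precede $j$. (The extra label $0$ is used in Section 4.2.) For $j\in[n]$ and $A\subseteq[n]\setminus j$,

$$\mathbb P(P_j=A)=\frac{|A|!\,(n-1-|A|)!}{n!},$$

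which is the weight of $A$ in (2). With $V_j=D_j^{P_j}$, we therefore have

$$T=\frac12\sum_{j=1}^n\mathbb E(D_jV_j\,|\,X,X'),\qquad\sum_{j=1}^nV_j=f(X)-f(X'),\tag{4}$$

the second sum telescoping along the order. Conditioning on $P_j$ shows that $V_j$ has the same law as $D_j$.

PROOF OF LEMMA 2.4. The variable $f(X')$ is centered and independent of $W$, so (4) gives

$$\mathbb E(W\varphi(W)-T\varphi'(W))=\sum_j\mathbb E\Big[V_j\Big(\varphi(W)-\frac{D_j}2\varphi'(W)\Big)\Big].$$

Each term involves a product of two square integrable variables. Exchanging $X_j$ and $X_j'$ preserves the joint law, reverses the signs of $V_j$ and $D_j$, and turns $W$ into $W_j:=f(X^j)=W-D_j$. Averaging the $j$th term with its image shows that it equals $\frac12\mathbb E(V_jR_j)$, where

$$R_j=\varphi(W)-\varphi(W_j)-\frac{D_j}2\big(\varphi'(W)+\varphi'(W_j)\big)=\int_{W_j}^W\Big(\frac{W+W_j}2-t\Big)\varphi''(t)\,dt.$$

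Now $|R_j|\le\frac14\|\varphi''\|_\infty D_j^2$, and $\mathbb E(|V_j|D_j^2)\le\mathbb E|D_j|^3$ by Hölder's inequality. $\square$

PROOF OF THEOREM 2.2. Lemma 2.4 with $\varphi(x)=x$ gives $\mathbb ET=\sigma^2$. Rescale so that $\sigma=1$. By mollification, every $1$-Lipschitz function is a uniform limit of functions $h$ as in Lemma 2.3. For such an $h$ and its solution $\varphi$,

$$\mathbb Eh(W)-\mathbb Eh(Z)=\mathbb E\big[(\mathbb E(T|W)-1)\varphi'(W)\big]+\mathbb E\big[W\varphi(W)-T\varphi'(W)\big].$$

In absolute value, the first term is at most $\sqrt{2/\pi}\,[\operatorname{Var}(\mathbb E(T|W))]^{1/2}$. By Lemma 2.4, the second is at most $\frac14\sum_j\mathbb E|D_j|^3$. $\square$

4.2. *Proof of Theorem 2.5.* Subtracting a constant from $f$ changes none of its differences. So, for any square integrable function of independent variables, (4) and the Cauchy–Schwarz inequality give

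$$\operatorname{Var}f(X)=\mathbb ET=\frac12\sum_j\mathbb E(D_jV_j)\le\frac12\sum_j\mathbb ED_j^2.\tag{5}$$

This is the Efron–Stein inequality [9, 17], by a known derivation (see [14]).

Now assume the hypotheses of Theorem 2.5. Exchanging $X_k$ and $X_k'$ for all $k\in A$ permutes the $2n$ i.i.d. entries of $(X,X')$. It turns $D_j$ into $D_j^A$ for $j\notin A$, and into $-D_j^A$ for $j\in A$. In particular, $M_A:=\max_j|D_j^A|$ has the same law as $M$.

LEMMA 4.1. *Fix $A\subseteq[n]$, and replace one specified entry of $(X,X')$ by an independent copy. The number $K_A$ of indices $j$ for which $D_j^A$ changes satisfies $\|K_A\|_4\le4\|\delta\|_4$.*

PROOF. By the exchange just described, we may take $A=\varnothing$. Resampling $X_i'$ affects only $D_i$, so in that case $K_\varnothing\le1\le\delta$.

Suppose instead that $X_i$ is resampled, turning $X$ into $\tilde X$. In any graph, write $i\sim j$ if $j=i$ or $\{i,j\}$ is an edge. By the interaction rule, $D_j$ can change only if $i\sim j$ in one of $G(X)$, $G(X^j)$, $G(\tilde X)$, $G(\tilde X^j)$. Since $(\tilde X,X')$ has the same law as $(X,X')$, it follows that $\|K_\varnothing\|_4\le2\|N\|_4+2\|N^*\|_4$, where

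$$N=\#\{j:i\sim j\text{ in }G(X)\},\qquad N^*=\#\{j:i\sim j\text{ in }G(X^j)\}.$$

Let $H=G'(X_1,\dots,X_{n+4})$ and $L=\#\{j:i\sim j\text{ in }H\}$. By symmetry, $L$ has the same law as $\delta$. The extension property gives $N\le L$, so it remains to show that $\|N^*\|_4\le\|L\|_4$.

Fix $j_1,\dots,j_4\in[n]$, not necessarily distinct, and let $J=\{j_1,\dots,j_4\}\setminus i$. Form $Y\in\mathcal X^{n+4}$ by listing $X^J$, then the displaced variables $X_j$, $j\in J$, and then $4-|J|$ fresh independent copies of $X_1$. The coordinates of $Y$ are i.i.d., so $G'(Y)$ has the law of $H$. For each $j\in J$, the vector $X^j$ sits inside $Y$ through an injection that fixes both $i$ and $j$. Hence

$$\mathbb P\big(i\sim j_r\text{ in }G(X^{j_r})\text{ for all }r\big)\le\mathbb P\big(i\sim j_r\text{ in }H\text{ for all }r\big).$$

Summing over $j_1,\dots,j_4$ gives $\mathbb E[(N^*)^4]\le\mathbb E(L^4)$. $\square$

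PROOF OF THEOREM 2.5. We may assume that $\mathbb EW=0$ and $\mathbb E(M^8)<\infty$. The set $P_0\setminus j$ has the same law as $P_j$, as one sees by deleting $j$ from the order and giving its name to $0$. Also, $D_j^A$ depends on $A$ only through $A\setminus j$. So (4) expresses $T$ as the convex combination

$$T=\sum_{A\subseteq[n]}\mathbb P(P_0=A)\,S_A,\qquad S_A:=\frac12\sum_{j=1}^nD_jD_j^A.$$

Fix $A$, resample one entry of $(X,X')$, and mark the new values by tildes. At most $K_\varnothing+K_A$ summands of $S_A$ change, so

$$|S_A-\tilde S_A|\le\tfrac12(K_\varnothing+K_A)(MM_A+\tilde M\tilde M_A).$$

Lemma 4.1 and Hölder's inequality, with $\frac12=\frac14+\frac18+\frac18$, give $\|S_A-\tilde S_A\|_2\le8\|\delta\|_4\|M\|_8^2$. Applying (5) to $S_A$, as a function of $2n$ independent variables, we get

$$[\operatorname{Var}(S_A)]^{1/2}\le8\sqrt n\,\|\delta\|_4\|M\|_8^2.$$

By Minkowski's inequality, the same bound holds for $[\operatorname{Var}(T)]^{1/2}$. Since $\operatorname{Var}(\mathbb E(T|W))\le\operatorname{Var}(T)$ and $8\sqrt{2/\pi}<7$, the result follows from Theorem 2.2. $\square$
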